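\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{problem}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cay}{\operatorname{Cay}}

\begin{document}

\title[Strongly regular Ramsey graphs]{Strongly regular Ramsey graphs and the clique number of almost all semi-primitive pseudo-Paley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paley graphs of prime order are expected to have only very small cliques, but the known upper bounds are of square root size. Asgarli and Yip studied a large family of pseudo-Paley graphs of order $q$ built from semi-primitive cyclotomic classes, and showed conditionally that almost all of them have clique number at most $\sqrt q-1$. We prove that almost all of them have clique number exactly $q^{1/4}$, and that their maximum cliques are affine images of a subfield. We also show that, for every $\varepsilon>0$, infinitely many graphs in the family satisfy the estimate of the Paley graph conjecture for all vertex sets of size at least $q^{\varepsilon}$. Our bounds are uniform in the degree of the field. They yield strongly regular graphs with the parameters of the Paley graph whose clique and independence numbers are both at most $\exp(11\sqrt{\log q\log\log q})=q^{o(1)}$.
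\end{abstract}

\maketitle

\section{Introduction}

In this paper $p$ is an odd prime, $q$ is a power of $p$, and $g$ is a fixed generator of the multiplicative group of $\F_q$. We write $\omega(X)$ and $\alpha(X)$ for the clique number and the independence number of a graph $X$. All logarithms are natural.

For $q\equiv 1\pmod 4$, two elements of $\F_q$ are adjacent in the \emph{Paley graph} $P_q$ when they differ by a nonzero square. This graph is strongly regular with parameters $(q,\frac{q-1}2,\frac{q-5}4,\frac{q-1}4)$. Any strongly regular graph with these parameters is called a \emph{pseudo-Paley graph}, or a conference graph. By the Delsarte bound \cite{Del73}, such a graph has no clique on more than $\sqrt q$ vertices. When $q$ is a square, $P_q$ attains this bound, and Blokhuis \cite{Blo84} proved that only affine images of $\F_{\sqrt q}$ do so. For Paley graphs of prime order, the following well-known conjecture (see \cite{CG88}) predicts very different behavior.

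\begin{conj}[Paley graph conjecture]\label{conj:paley}
For every $\varepsilon>0$ there is $\delta>0$ such that, for all large primes $p$, the quadratic character $\chi$ of $\F_p$ satisfies
$$
\Big|\sum_{a\in A,\,b\in B}\chi(a-b)\Big|\le p^{-\delta}|A||B|
$$
whenever $A,B\subset\F_p$ and $|A|,|B|\ge p^{\varepsilon}$. In particular, $\omega(P_p)=p^{o(1)}$.
\end{conj}

The case $\varepsilon>1/2$ follows from the spectrum alone. Hanson and Petridis \cite{HP} proved that $\omega(P_p)\le\sqrt{p/2}+1$, and Yip \cite{Yip1} extended their method to non-square prime powers; see \cite{BDL} for a recent account of the problem. Greaves and Soicher \cite{GS} improved the Delsarte bound by one for infinitely many parameter sets of Paley type. All of these bounds have order $\sqrt q$.

The following construction of Brouwer, Wilson, and Xiang \cite{BWX} produces many pseudo-Paley graphs. We use the notation of Asgarli and Yip \cite{AY}.

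\begin{defn}\label{def:pp}
Let $d$ be a positive integer such that $-1$ is a power of $p$ modulo $2d$, let $t$ be the least positive integer with $2d\mid p^t+1$, and let $q=p^{2rt}$. The \emph{cyclotomic classes} are the cosets $C_j=g^j\langle g^{2d}\rangle$, where $j\in\Z/2d\Z$. For an \emph{index set} $I\subset\Z/2d\Z$ of size $d$, the \emph{semi-primitive pseudo-Paley graph} $PP(q,2d,I)$ is $\Cay(\F_q^+,D)$, where $D=\bigcup_{j\in I}C_j$.
\end{defn}

These graphs are pseudo-Paley by \cite[Theorem 2]{BWX}. If $r$ is odd, a dilate of $\F_{\sqrt q}$ is a clique for every $I$. If $r$ is even, Asgarli and Yip conjectured that every clique of size $\sqrt q$ is an affine subspace over $\F_{p^t}$ \cite[Conjecture 1.4]{AY}. They showed that almost none of the graphs contain such a subspace, so that their conjecture implies $\omega\le\sqrt q-1$ for almost all of them \cite[Section 5.2]{AY}. This leaves two natural questions.

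\begin{problem}\label{prob}
What is the clique number of a typical graph $PP(q,2d,I)$ with $r$ even? Does any family of pseudo-Paley graphs behave in the way that Conjecture~\ref{conj:paley} predicts for $P_p$?
\end{problem}

\subsection{Main results}\label{subsect:main}
From now on $r$ is even. We write $2r=mh$, where $m$ is odd and $h\ge4$ is a power of $2$, and we put
$$
Q=p^t,\qquad R=Q^m=q^{1/h},\qquad \ell=\frac{Q+1}{2d}.
$$
Let $f_I\colon\F_q\to\{0,\pm1\}$ be equal to $0$ at $0$, to $1$ on $D$, and to $-1$ elsewhere. This function plays the role of $\chi$.

The group $\F_R^*$ lies in $C_0$, so $f_I$ is constant on the nonzero differences of $\F_R$. Our first result shows that when $2d=Q+1$, cancellation occurs on all sets only slightly larger than this subfield.

\begin{thm}\label{thm:main}
The following holds for all but a proportion at most $2/(q-1)$ of the index sets $I$. If $0<\eta\le1$, and $A,B\subset\F_q$ satisfy
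$$
|A|,|B|\ge\big(\eta^{-1}\log q\big)^{50r}\max\{R,\ell^{2r}\},
$$
then
$$
\Big|\sum_{a\in A,\,b\in B}f_I(a-b)\Big|\le\eta|A||B|.
$$
\end{thm}

The exponent $1/h$ can be made as small as we like. We obtain an analog of Conjecture~\ref{conj:paley}, in which the family of graphs depends on $\varepsilon$.

\begin{cor}\label{cor:paley}
For every $\varepsilon>0$ there are $\delta>0$ and infinitely many pseudo-Paley graphs $PP(q,2d,I)$ such that $|\sum_{a\in A,b\in B}f_I(a-b)|\le q^{-\delta}|A||B|$ whenever $|A|,|B|\ge q^{\varepsilon}$.
\end{cor}

Since Theorem~\ref{thm:main} is uniform in $r$, we may also let $r$ grow with $q$.

\begin{thm}\label{thm:ramsey}
For every odd prime $p$, there are infinitely many powers $q$ of $p$ for which some self-complementary Cayley graph $X$ on $\F_q^+$ is strongly regular with parameters $(q,\frac{q-1}2,\frac{q-5}4,\frac{q-1}4)$ and satisfies
$$
\omega(X)=\alpha(X)\le\exp\big(11\sqrt{\log q\,\log\log q}\,\big).
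$$
\end{thm}

We know of no earlier proof that a strongly regular graph on $v$ vertices, with any parameters, can have both $\omega$ and $\alpha$ of size $v^{o(1)}$. The bound has the same shape as the one in the Ramsey construction of Frankl and Wilson \cite{FW}.

For fixed $r$ we can remove the logarithms and describe the maximum cliques. Part (2) below is an analog of Blokhuis' theorem.

\begin{thm}\label{thm:structure}
Fix an even integer $r$, let $2d=Q+1$, and let $Q\to\infty$. For a proportion $1-o(1)$ of the index sets $I$, the graph $X=PP(q,2d,I)$ has the following properties.
\begin{enumerate}
\item We have $R\le\omega(X)\le R+O_r(\sqrt R)$. The nonzero differences of any maximum clique lie in a single coset of the group of $(R+1)$-th powers.
\item If $r\equiv2\pmod4$, then $\omega(X)=R=q^{1/4}$, and the maximum cliques are precisely the sets $a\F_R+b$ with $a\in D$ and $b\in\F_q$.
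\end{enumerate}
\end{thm}

Example~\ref{ex:exotic} shows that the description in part (2) fails for $r=4$. Part (1) may be contrasted with \cite[Theorem 1.6]{AY}, by which a clique of size $\sqrt q$ through $0$ is spread evenly over all $d$ classes in $D$. We next give a sharp and unconditional form of the density result in \cite[Section 5.2]{AY}.

\begin{cor}\label{cor:density}
Among all triples $(q,d,I)$ as in Definition~\ref{def:pp} with $r$ even and $q\le N$, the proportion for which $PP(q,2d,I)$ has clique number $q^{1/4}$, and has only affine images of $\F_{q^{1/4}}$ as maximum cliques, tends to $1$ as $N\to\infty$.
\end{cor}

Theorem~\ref{thm:main} goes below $\sqrt q$ only when $2d>\sqrt Q$. Our last result improves the Delsarte bound as soon as $d$ exceeds a large multiple of $(\log q)^2$.

\begin{thm}\label{thm:small-d}
For all but a proportion at most $2/(q-1)$ of the index sets $I$, we have
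$$
\omega(PP(q,2d,I))\le170\sqrt{q/d}\,\log q.
$$
\end{thm}

Exceptional index sets cannot be avoided in these theorems, since $I=\{0,2,\dots,2d-2\}$ gives the Paley graph of square order. Our proofs do not exhibit an explicit good index set. They say nothing about Paley graphs themselves, and they do not settle \cite[Conjecture 1.4]{AY} for the exceptional sets.

\subsection{Structure of the paper}
Section~\ref{sect:background} collects the tools and explains the strategy. In Section~\ref{sect:random} we carry out the probabilistic step and prove Theorem~\ref{thm:small-d}. Section~\ref{sect:main} contains the main algebraic argument, followed by the proofs of Theorem~\ref{thm:main}, Corollary~\ref{cor:paley}, and Theorem~\ref{thm:ramsey}. Theorem~\ref{thm:structure} and Corollary~\ref{cor:density} are proved in Section~\ref{sect:structure}.

\section{Background and overview}\label{sect:background}

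\subsection{Semi-primitive cyclotomic classes}
Since $m$ is odd, $2d\mid Q+1\mid R+1$. Since $h$ is even, $R+1$ divides $(q-1)/(R-1)$. Therefore
\begin{equation}\label{eq:subfield}
\F_R^*\subset\langle g^{R+1}\rangle\subset C_0 .
\end{equation}
In particular $C_j=-C_j$, and $a\F_R+b$ is a clique whenever $a\in D$.

For $x\in\F_q$ and $i\in\Z/2r\Z$ we write $x_i=x^{Q^i}$. Summing a geometric series gives
\begin{equation}\label{eq:alternating}
\prod_{i=0}^{2r-1}x_i^{(-1)^i\ell}=x^{-(q-1)/2d}\qquad(x\in\F_q^*).
\end{equation}
Thus the left side is constant on each cyclotomic class.

We also recall the Gauss periods for even $r$; see \cite{BWX} or \cite[Appendix A]{AY}. On the orthogonal complement of the constant vectors, the adjacency matrix of $\Cay(\F_q^+,C_j)$ has only the eigenvalues
\begin{equation}\label{eq:periods}
\frac{\sqrt q-1}{2d}\qquad\text{and}\qquad\frac{\sqrt q-1}{2d}-\sqrt q.
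\end{equation}

\subsection{Varieties over finite fields}\label{subsect:varieties}
Let $K$ be the algebraic closure of $\F_q$. All varieties are affine and are taken over $K$, and a \emph{curve} is an irreducible variety of dimension one. We use B\'ezout's inequality in the following form \cite{Hei}: if $\deg$ denotes the sum of the degrees of all irreducible components, then $\deg(V\cap W)\le\deg V\cdot\deg W$.

Consequently, a curve of degree $\delta$ has at most $\delta|F|$ points with coordinates in a finite field $F$. If the curve is defined over $F$, the Lang--Weil estimate \cite{LW} improves this to $|F|+O(\sqrt{|F|})$. A curve also has $O(1)$ singular points. In the last two statements the constants depend only on $\delta$ and on the ambient dimension.

For a divisor $\kappa$ of $2r$, put $n=2r/\kappa$ and define
$$
\iota_\kappa\colon\F_q\to K^{n},\qquad\iota_\kappa(x)=(x_0,x_\kappa,\dots,x_{(n-1)\kappa}).
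$$
Any one coordinate of $\iota_\kappa(x)$ determines $x$. Let $\beta_1,\dots,\beta_n$ be a basis of $\F_q$ over $\F_{Q^\kappa}$. The invertible linear substitution
\begin{equation}\label{eq:coordinates}
Y_j=\sum_{i=1}^n\beta_i^{Q^{\kappa j}}T_i\qquad(j\in\Z/n\Z)
\end{equation}
identifies $\iota_\kappa(\F_q)$ with the set of points whose coordinates $T_i$ all lie in $\F_{Q^\kappa}$. Finally, for a polynomial $P$ over $\F_q$, we write $P^{(i)}$ for the result of raising its coefficients to the power $Q^i$.

\subsection{Strategy and related work}
Color a pair $\{a,b\}$ by the class containing $a-b$. Choosing $I$ at random amounts to keeping a random half of the colors. Union bounds for such models are familiar from the work on random Cayley graphs by Alon and Orlitsky \cite{AO}, Green \cite{Gre}, and Conlon, Fox, Pham, and Yepremyan \cite{CFPY}. In those papers each color class has bounded degree. Here there are at most $q^{1/2r}+1$ colors, and each class has degree $(q-1)/2d$. The union bound still works if no large set is concentrated on a few colors, and the main task is to prove this deterministic statement.

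By \eqref{eq:alternating}, the color of a pair is governed by an alternating product of Galois conjugates. For the norm, which is the product without signs, Koll\'ar, R\'onyai, and Szab\'o \cite{KRS} showed that $n$ equations $\operatorname{Norm}(x-a)=c_a$ with distinct $a$, in an extension of degree $n$, have at most $n!$ common solutions. Proposition~\ref{prop:list} is our substitute for their theorem. In our setting the corresponding varieties can have positive dimension, as \eqref{eq:subfield} shows. We confine their positive-dimensional components to the zero set of an interpolating polynomial, in the spirit of Sudan's list decoding argument \cite{Sud}. For other clique bounds in sparse cyclotomic graphs, see \cite{Yip2,BCC}.

\section{Random index sets}\label{sect:random}

Fix a partition of $\Z/2d\Z$ into $d$ pairs, and form $I$ by taking one element from each pair, uniformly and independently. All of our probability estimates hold for every such partition. Averaging over the partitions shows that they also hold for a uniformly random index set.

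Let $\epsilon_j$ be the value of $f_I$ on $C_j$. For nonnegative weights $w_j$ we have $(w_j-w_{j'})^2\le w_j^2+w_{j'}^2$. Hoeffding's inequality \cite{Hoe} therefore gives
\begin{equation}\label{eq:hoeffding}
\Pr\Big(\Big|\sum_j\epsilon_jw_j\Big|>\lambda\|w\|_2\Big)\le2\exp(-\lambda^2/2)\qquad(\lambda>0).
\end{equation}

For nonempty $A,B\subset\F_q$ and $a\in\F_q$, define
$$
\rho_B(a)=\max_j\frac{|B\cap(a+C_j)|}{|B|},\qquad
\theta(A,B)=\frac1{|A|}\sum_{a\in A}\sum_j\Big(\frac{|B\cap(a+C_j)|}{|B|}\Big)^2 .
$$
Thus $\theta(A,B)$ is the probability that $a-b$ and $a-b'$ lie in a common class, for independent uniform $a\in A$ and $b,b'\in B$. Clearly
\begin{equation}\label{eq:theta-rho}
\theta(A,B)\le\frac1{|A|}\sum_{a\in A}\rho_B(a).
\end{equation}

\begin{defn}
An index set $I$ is \emph{typical} if all nonempty $A,B\subset\F_q$ satisfy
\begin{equation}\label{eq:typical}
\Big(\frac1{|A||B|}\sum_{a\in A,\,b\in B}f_I(a-b)\Big)^2\le30\sqrt\theta\,\log q,\qquad\text{where }\theta=\max\{\theta(A,B),\theta(B,A)\}.
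\end{equation}
\end{defn}

\begin{prop}\label{prop:typical}
The index set $I$ is typical with probability at least $1-2/(q-1)$.
\end{prop}

\begin{proof}
For $k\ge1$ and $\mathbf a,\mathbf b\in\F_q^k$, let $w_j$ be the number of pairs $(u,v)$ with $\mathbf a(u)-\mathbf b(v)\in C_j$. By \eqref{eq:hoeffding}, the inequality
\begin{equation}\label{eq:sample}
\Big(\sum_{u,v=1}^kf_I\big(\mathbf a(u)-\mathbf b(v)\big)\Big)^2\le6k\,\|w\|_2^2\,\log q
\end{equation}
fails with probability at most $2q^{-3k}$. Hence, outside an event of probability at most $\sum_{k\ge1}2q^{-k}=2/(q-1)$, it holds for all $k$, $\mathbf a$, and $\mathbf b$. Fix such an $I$.

Let $A,B$ be nonempty, and let $\mu$ be the average of $f_I(a-b)$ over $A\times B$. If $\theta=0$, then $A=B$ is a single point and $\mu=0$. Otherwise, choose the entries of $\mathbf a$ from $A$ and those of $\mathbf b$ from $B$, uniformly and independently. The quantity $\|w\|_2^2$ counts the quadruples $(u,v,u',v')$ for which $\mathbf a(u)-\mathbf b(v)$ and $\mathbf a(u')-\mathbf b(v')$ lie in a common class. If exactly one of the equalities $u=u'$ and $v=v'$ holds, this has probability $\theta(A,B)$ or $\theta(B,A)$. If neither holds, it has probability
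$$
\sum_j\Big(\frac1{|A|}\sum_{a\in A}\frac{|B\cap(a+C_j)|}{|B|}\Big)^2\le\theta(A,B),
$$
by the Cauchy--Schwarz inequality. So the expectation of $\|w\|_2^2$ is at most $k^2+2k^3\theta+k^4\theta$. The expectation of the left side of \eqref{eq:sample} is at least $k^4\mu^2$. It follows that
$$
\mu^2\le6\big(k^{-1}+2\theta+k\theta\big)\log q .
$$
For $k=\lceil\theta^{-1/2}\rceil$ the bracket is at most $5\sqrt\theta$, which gives \eqref{eq:typical}.
\end{proof}

If $A$ and $B$ lie in a common clique and have at least two elements each, then the average in \eqref{eq:typical} is at least $1/2$. We record the consequence.

\begin{cor}\label{cor:clique}
Let $I$ be typical, and let $A,B$ be subsets of a clique in $PP(q,2d,I)$ with $|A|,|B|\ge2$. Then $\max\{\theta(A,B),\theta(B,A)\}\ge(120\log q)^{-2}$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:small-d}]
Let $I$ be typical and let $A$ be a clique with $|A|\ge2$. By the Delsarte bound, $|A|\le\sqrt q$. Let $M_j$ be the adjacency matrix of the subgraph of $\Cay(\F_q^+,C_j)$ induced on $A$. If a unit vector is supported on $A$, its projection onto the constants has squared norm at most $|A|/q$. By \eqref{eq:periods}, the largest eigenvalue of $M_j$ is therefore at most
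$$
\frac{q-1}{2d}\cdot\frac{|A|}q+\frac{\sqrt q-1}{2d}\le\frac{\sqrt q}{d}.
$$
As $M_j$ is symmetric with nonnegative entries, this also bounds its operator norm. Hence
$$
\theta(A,A)=\frac1{|A|^3}\sum_j\|M_j\mathbf 1\|_2^2\le\frac{2q}{d|A|^2}.
$$
Corollary~\ref{cor:clique} now gives $|A|\le120\sqrt{2q/d}\,\log q$, and $120\sqrt2<170$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:main}

In this section $e$ is a positive integer, and $\mathcal S=\{1,3,\dots,2r-1\}$. For $P\in\F_q[X,Y]$ and $s\in\mathcal S$, put
$$
Z(P,s)=\{x\in\F_q:P(x,x^{Q^s})=0\}.
$$
The first lemma shows that these sets are not much larger than $\F_R$. This is where the odd part of $r$ enters.

\begin{lem}\label{lem:plane}
Let $P\in\F_q[X,Y]$ be nonzero, of degree at most $e$ in each variable. Let $s\in\mathcal S$ and $\kappa=\gcd(s,2r)$. Then $\iota_\kappa(Z(P,s))$ is contained in a union of points and curves of total degree at most $(2e)^{2r}$, where no coordinate is constant on any of the curves. In particular,
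$$
|Z(P,s)|\le(2e)^{2r}Q^\kappa\le(2e)^{2r}R.
$$
\end{lem}

\begin{proof}
Put $n=2r/\kappa$ and $s'=s/\kappa$. The set $\iota_\kappa(Z(P,s))$ lies in the variety $W\subset K^n$ defined by
$$
P^{(\kappa j)}(Y_j,Y_{j+s'})=0\qquad(j\in\Z/n\Z),
$$
and $\deg W\le(2e)^n$. A component of $W$ with a constant coordinate contains at most one point of $\iota_\kappa(\F_q)$. On any other component, $Y_j$ and $Y_{j+s'}$ are nonconstant and algebraically dependent, so $Y_{j+s'}$ is algebraic over $K(Y_j)$. Since $s'$ generates $\Z/n\Z$, every coordinate is algebraic over $K(Y_0)$, and the component is a curve.

The bound on $|Z(P,s)|$ follows from Section~\ref{subsect:varieties}. Finally, $\kappa$ is an odd divisor of $2r$, so $\kappa\mid m$.
\end{proof}

Let $T\subset\F_q$ with $|T|\le e^2$. The polynomials of degree at most $e$ in each of two variables form a space of dimension $(e+1)^2>|T|$. So for each $s\in\mathcal S$ we may fix a nonzero polynomial $P_s\in\F_q[X,Y]$ in this space such that
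\begin{equation}\label{eq:interpolation}
P_s(a,a^{Q^s})=0\qquad\text{for all }a\in T.
\end{equation}
The next lemma is the key step of the proof.

\begin{lem}\label{lem:key}
Let $U\subset T$ with $|U|>3re$, and let $\Gamma\subset K^{2r}$ be a curve with coordinate functions $X_0,\dots,X_{2r-1}$. Suppose that for every $a\in U$, none of the functions $X_i-a_i$ is identically zero on $\Gamma$, and
\begin{equation}\label{eq:constant}
\prod_{i=0}^{2r-1}(X_i-a_i)^{(-1)^i}\quad\text{is constant on }\Gamma.
\end{equation}
Then $P_s^{(i)}(X_i,X_{i+s})$ vanishes identically on $\Gamma$ for some $i$ and some $s\in\mathcal S$.
\end{lem}

\begin{proof}
Let $z$ run over the points of the smooth projective model of $\Gamma$, with valuations $v_z$. Let $\pi_i(z)\ge0$ be the order of the pole of $X_i$ at $z$, and let $\nu_i(a,z)\ge0$ be the order of the zero of $X_i-a_i$ at $z$. For $a\in U$ we then have
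$$
v_z(X_i-a_i)=\nu_i(a,z)-\pi_i(z),\qquad\sum_z\nu_i(a,z)=\sum_z\pi_i(z)=:\delta_i .
$$
Choose $i$ with $\delta_i$ maximal. Some coordinate is nonconstant, so $\delta_i>0$. Suppose, for a contradiction, that the function
$$
G=\prod_{s\in\mathcal S}P_s^{(i)}(X_i,X_{i+s})
$$
is not identically zero. We will show that $G$ has more zeros than poles.

Fix $a\in U$ and $z$, and omit them from the notation. By \eqref{eq:interpolation}, $P_s^{(i)}(a_i,a_{i+s})=0$. Hence $P_s^{(i)}(X_i,X_{i+s})$ is a linear combination of the products $(X_i-a_i)^{u}(X_{i+s}-a_{i+s})^{u'}$ with $0\le u,u'\le e$ and $(u,u')\ne(0,0)$. Therefore
\begin{equation}\label{eq:val1}
v_z\big(P_s^{(i)}(X_i,X_{i+s})\big)\ge\min\{\nu_i,\nu_{i+s}\}-e(\pi_i+\pi_{i+s}).
\end{equation}
Taking valuations in \eqref{eq:constant} gives
$$
\sum_{s\in\mathcal S}(\nu_{i+s}-\pi_{i+s})=\sum_{s\in\mathcal S}(\nu_{i+s-1}-\pi_{i+s-1}).
$$
In particular $\sum_s\nu_{i+s}\ge\nu_i-\sum_s\pi_{i+s-1}$, and so
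\begin{equation}\label{eq:val2}
\sum_{s\in\mathcal S}\min\{\nu_i,\nu_{i+s}\}\ge\min\Big\{\nu_i,\sum_{s\in\mathcal S}\nu_{i+s}\Big\}\ge\nu_i-\sum_{s\in\mathcal S}\pi_{i+s-1}.
\end{equation}

The elements $a_i$ with $a\in U$ are distinct. Thus, for a given $z$, at most one $a\in U$ has $\nu_i(a,z)>0$. We apply \eqref{eq:val1} and \eqref{eq:val2} to that $a$, or to any $a\in U$ if there is none, and obtain
$$
v_z(G)\ge\sum_{a\in U}\nu_i(a,z)-\sum_{s\in\mathcal S}\big(\pi_{i+s-1}(z)+e\pi_i(z)+e\pi_{i+s}(z)\big).
$$
Summing over $z$ and using the maximality of $\delta_i$, we get $0\ge|U|\delta_i-r(1+2e)\delta_i$. This contradicts $|U|>3re$.
\end{proof}

\begin{prop}\label{prop:list}
Let $T\subset\F_q$ with $|T|\le e^2$, and let the polynomials $P_s$ be as in \eqref{eq:interpolation}. Assign to each $a\in T$ a cyclotomic class $C_{j(a)}$, and for $x\in\F_q$ put
$$
U(x)=\{a\in T:x-a\in C_{j(a)}\}.
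$$
Then, with at most $(e^2r\ell)^{2r}$ exceptions, every $x$ with $|U(x)|>3re$ lies in $\bigcup_{s\in\mathcal S}Z(P_s,s)$.
\end{prop}

\begin{proof}
For $a\in T$, let $c_a\ne0$ be the value of \eqref{eq:alternating} on $C_{j(a)}$, and let $H_a\subset K^{2r}$ be the hypersurface
$$
\prod_{i\text{ even}}(X_i-a_i)^\ell=c_a\prod_{i\text{ odd}}(X_i-a_i)^\ell .
$$
It has degree at most $r\ell$. Let $|U(x)|>3re$. The point $\iota_1(x)$ lies on $W_x=\bigcap_{a\in U(x)}H_a$.

Suppose first that $\iota_1(x)$ is not an isolated point of $W_x$. Then it lies on a curve $\Gamma\subset W_x$. For $a\in U(x)$ we have $x\ne a$, so no function $X_i-a_i$ vanishes at $\iota_1(x)$. The $\ell$-th power of the product in \eqref{eq:constant} equals $c_a$ on $\Gamma$, so the product itself is constant. Lemma~\ref{lem:key} gives $i$ and $s$ such that
$$
P_s(x,x^{Q^s})^{Q^i}=P_s^{(i)}(x_i,x_{i+s})=0.
$$
Thus $x\in Z(P_s,s)$.

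It remains to count the $x$ for which $\iota_1(x)$ is isolated in $W_x$. Put $\mathcal V_0=\{K^{2r}\}$. Let $\mathcal V_{k+1}$ consist of the irreducible components of all intersections $V\cap H_a$ with $V\in\mathcal V_k$, $a\in T$, and $V\not\subset H_a$. The members of $\mathcal V_k$ have codimension $k$, and their total degree is at most $(e^2r\ell)^k$ by B\'ezout's inequality. Let $\iota_1(x)$ be isolated in $W_x$, and suppose that it lies on some $V\in\mathcal V_k$ with $k<2r$. Then $V\not\subset H_a$ for some $a\in U(x)$, so $\iota_1(x)$ lies on a member of $\mathcal V_{k+1}$. By induction, $\iota_1(x)$ is one of the at most $(e^2r\ell)^{2r}$ points in $\mathcal V_{2r}$.
\end{proof}

\begin{cor}\label{cor:theta}
Let $e\ge2$ and $L=2(e^2r)^{2r}\max\{R,\ell^{2r}\}$. If $|A|,|B|\ge eL$, then $\theta(A,B)\le7r/e$.
\end{cor}

\begin{proof}
We claim that fewer than $e^2$ elements $a\in\F_q$ satisfy $\rho_B(a)>6r/e$. Otherwise, let $T$ consist of $e^2$ such elements, and let $j(a)$ attain the maximum defining $\rho_B(a)$. By Proposition~\ref{prop:list} and Lemma~\ref{lem:plane}, the number of $x$ with $|U(x)|>3re$ is at most
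$$
r(2e)^{2r}R+(e^2r\ell)^{2r}\le L.
$$
Double counting gives
$$
6re|B|<\sum_{x\in B}|U(x)|\le3re|B|+e^2L\le(3r+1)e|B|,
$$
which is impossible. The claim and \eqref{eq:theta-rho} give $\theta(A,B)\le6r/e+e^2/|A|$. This is at most $7r/e$, because $|A|\ge e^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:typical}, we may assume that $I$ is typical. Put $\Lambda=\eta^{-1}\log q$, and note that $\log q\ge2r\ge4$. Let
$$
e=\big\lceil6300\,r\eta^{-4}(\log q)^2\big\rceil\le3150\Lambda^4+1\le\Lambda^{10}.
$$
With $L$ as in Corollary~\ref{cor:theta}, we have
$$
eL\le\Lambda^{11+42r}\max\{R,\ell^{2r}\}\le\Lambda^{50r}\max\{R,\ell^{2r}\}.
$$
Hence $\theta(A,B)$ and $\theta(B,A)$ are both at most $7r/e\le\eta^4/(30\log q)^2$. The theorem now follows from \eqref{eq:typical}.
\end{proof}

In the next two proofs we take $2d=p^t+1$, so that $t$ is automatically minimal and $\ell=1$. We also take $r$ to be a power of $2$, so that $R=Q=q^{1/2r}$.

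\begin{proof}[Proof of Corollary~\ref{cor:paley}]
Fix $r\ge\max\{2,1/\varepsilon\}$, put $\delta=\varepsilon/(200r)$, and let $Q\to\infty$. For $\eta=q^{-\delta}$, the threshold in Theorem~\ref{thm:main} is at most $q^{\varepsilon/4+\varepsilon/2+o(1)}$, which is eventually less than $q^\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
Let $r\to\infty$ and $t=\lceil100\,r\log r/\log p\rceil$. Then
$$
\log Q\sim100\,r\log r,\qquad\log q\sim200\,r^2\log r,\qquad\log\log q\sim2\log r.
$$
Apply Proposition~\ref{prop:typical} with the pairs $\{j,j+d\}$. We get a typical $I$ whose complement is $I+d$. Multiplication by $g^d$ then maps $X=PP(q,2d,I)$ onto its complement.

The proof of Theorem~\ref{thm:main} applies to every typical index set. A clique $A$ with $|A|\ge3$ has $\sum_{a,b\in A}f_I(a-b)>|A|^2/2$. Taking $\eta=1/2$, we conclude that
$$
\log\omega(X)\le\log Q+50r\log(2\log q)\sim200\,r\log r\sim10\sqrt{\log q\,\log\log q}.
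$$
This gives the stated bound when $r$ is large.
\end{proof}

\section{The subfield structure of maximum cliques}\label{sect:structure}

Until the end of Section~\ref{subsect:curves}, $r$ is fixed, $2d=Q+1$, and $Q$ is large. Implied constants depend only on $r$. Note that $\log q=O(\log Q)$.

We identify $\F_q$ with $\iota_m(\F_q)\subset K^h$, and give $K^h$ the $\F_R$-structure coming from \eqref{eq:coordinates}. For a curve $\Gamma\subset K^h$, the set $\Gamma(\F_R)$ is thus a subset of $\F_q$. Let $\sigma$ be the Frobenius automorphism of $K$ over $\F_R$. By \eqref{eq:coordinates}, the $\sigma$-conjugate of the function $Y_j$ is $Y_{j+1}$, so
\begin{equation}\label{eq:frobenius}
Y_{j+1}(\sigma z)=Y_j(z)^R .
\end{equation}

Put $\Phi(x)=x^{-(q-1)/(R+1)}$ for $x\in\F_q^*$. The fibers of $\Phi$ are the cosets of $\langle g^{R+1}\rangle$, and $\Phi(-x)=\Phi(x)$ by \eqref{eq:subfield}. For $a\in\F_q$, the rational function
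$$
\Phi_a=\prod_{j=0}^{h-1}\big(Y_j-a^{R^j}\big)^{(-1)^j}
$$
takes the value $\Phi(x-a)$ at each $x\in\F_q\setminus\{a\}$.

\begin{defn}
Let $\Gamma\subset K^h$ be a curve on which no $Y_j$ is constant. An element $a\in\F_q$ is \emph{flat} for $\Gamma$ if $\Phi_a$ is constant on $\Gamma$.
\end{defn}

\subsection{A parity obstruction}
The following lemma will prevent a clique from occupying two curves at once.

\begin{lem}\label{lem:parity}
Let $\Gamma\subset K^h$ be a curve defined over $\F_R$ on which no $Y_j$ is constant. If some smooth point $b\in\Gamma(\F_R)$ is flat for $\Gamma$, then no $a\in\F_q\setminus\Gamma(\F_R)$ is flat for $\Gamma$.
\end{lem}

\begin{proof}
Suppose that such an $a$ is flat. The automorphism $\sigma$ acts with finite orbits on the points of the smooth projective model of $\Gamma$. Let $w(z)$ be the valuation of $(Y_0-b)/(Y_0-a)$ at the point $z$, so that $\sum_zw(z)=0$. We will show that this sum is odd.

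The constant function $\Phi_b/\Phi_a$ is the alternating product of the conjugates of $(Y_0-b)/(Y_0-a)$. Hence
\begin{equation}\label{eq:balanced}
\sum_{j=0}^{h-1}(-1)^jw(\sigma^{-j}z)=0\qquad\text{for all }z.
\end{equation}

Let the orbit of $z$ have even length $n$. Multiply \eqref{eq:balanced} at the point $\sigma^iz$ by $(-1)^i$, and sum over $i\in\Z/n\Z$. We get $h\sum_i(-1)^iw(\sigma^iz)=0$. The sum of $w$ over this orbit is therefore even.

Now let the orbit of $z$ have odd length $n$, and suppose that $w(z)\ne0$. Then $Y_0(z)=c$ for some $c\in\{a,b\}$. Since $h$ is a power of $2$, for each $j$ there is $i\ge0$ with $n\mid i$ and $i\equiv j\pmod h$. By \eqref{eq:frobenius},
$$
Y_j(z)=Y_i(\sigma^iz)=c^{R^i}=c^{R^j}.
$$
So $c$ is a point of $\Gamma$ and $z$ lies above it. This forces $c=b$, and $z$ is the unique point $z_b$ above the smooth point $b$.

The point $z_b$ is fixed by $\sigma$, so the conjugate functions $Y_j-b^{R^j}$ all have the same valuation there. They generate the maximal ideal at $b$, so this valuation is $1$. Thus $w(z_b)=1$, and the orbits of odd length contribute exactly $1$ to $\sum_zw(z)$. This is the required contradiction.
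\end{proof}

\subsection{Large cliques lie on a curve}\label{subsect:curves}
Put $e=3r+1$. Apply Lemma~\ref{lem:plane} to every admissible $P$ and every $s\in\mathcal S$ with $\gcd(s,2r)=m$. Let $\mathcal G$ be the set of those resulting curves that are defined over $\F_R$. The curves in $\mathcal G$ have degree $O(1)$, and $|\mathcal G|\le q^{O(1)}$.

Suppose that $a$ is not flat for $\Gamma\in\mathcal G$. By B\'ezout's inequality, $\Phi(x-a)$ takes each value at $O(1)$ points $x\in\Gamma(\F_R)\setminus\{a\}$. Each cyclotomic class is a union of $(R+1)/(Q+1)$ fibers of $\Phi$, so
\begin{equation}\label{eq:nonflat}
|\Gamma(\F_R)\cap(a+C_j)|=O(R/Q)\qquad\text{for every }j.
\end{equation}

\begin{lem}\label{lem:two-curves}
Let $I$ be typical and let $\Gamma_1,\Gamma_2\in\mathcal G$, possibly equal. Let $A_1\subset\Gamma_1(\F_R)$ and $A_2\subset\Gamma_2(\F_R)$ each have at least $R/(\log q)^{2e^2+2}$ elements. If no element of $A_1$ is flat for $\Gamma_2$, and no element of $A_2$ is flat for $\Gamma_1$, then $A_1\cup A_2$ is not a clique.
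\end{lem}

\begin{proof}
By \eqref{eq:theta-rho} and \eqref{eq:nonflat}, both $\theta(A_1,A_2)$ and $\theta(A_2,A_1)$ are $O((\log q)^{2e^2+2}/Q)$. For large $Q$ this is below the bound in Corollary~\ref{cor:clique}.
\end{proof}

\begin{lem}\label{lem:extract}
Let $I$ be typical, and let $B$ be a clique with $|B|\ge R/\log q$. Then there is $\Gamma\in\mathcal G$ such that
\begin{enumerate}
\item $|B\cap\Gamma(\F_R)|\gg R/(\log q)^{2e^2+1}$;
\item $\Phi(x-y)$ has the same value for all distinct $x,y\in\Gamma(\F_R)$;
\item no element of $\F_q\setminus\Gamma(\F_R)$ is flat for $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\tau=(120\log q)^{-2}$ and $k=e^2$, so that $k>3re$. By Corollary~\ref{cor:clique} and \eqref{eq:theta-rho}, we can choose classes $C_{j(a)}$, for $a\in B$, such that at least $\tau|B|^2$ pairs $(x,a)\in B^2$ satisfy $x-a\in C_{j(a)}$.

We now count as in the K\H{o}v\'ari--S\'os--Tur\'an theorem. By convexity, there are at least $|B|\binom{\tau|B|}k$ pairs $(x,T)$ in which $x\in B$, the set $T\subset B$ has size $k$, and $x-a\in C_{j(a)}$ for all $a\in T$. Since $\tau|B|\to\infty$, some $T$ is paired with
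$$
\gg\tau^k|B|\gg R/(\log q)^{2k+1}
$$
elements $x$. By Proposition~\ref{prop:list}, all but $O(1)$ of them lie in $\bigcup_sZ(P_s,s)$. By Lemma~\ref{lem:plane}, the values of $s$ with $\gcd(s,2r)<m$ account for only $O(R/Q)$ of them, and the rest are covered by $O(1)$ points and curves in $K^h$. So one of these curves $\Gamma$ satisfies (1). The curves $\Gamma$ and $\sigma\Gamma$ share more than $(\deg\Gamma)^2$ points, so they are equal. Hence $\Gamma\in\mathcal G$.

At least half of the elements of $B\cap\Gamma(\F_R)$ are flat for $\Gamma$. Indeed, otherwise we could apply Lemma~\ref{lem:two-curves} with $\Gamma_1=\Gamma_2=\Gamma$ and with $A_1=A_2$ the set of non-flat elements. If $a,a'\in\Gamma(\F_R)$ are distinct and flat, the constant values of $\Phi_a$ and $\Phi_{a'}$ are $\Phi(a'-a)$ and $\Phi(a-a')$, which are equal. Call this common value $\lambda$. Every $x\in\Gamma(\F_R)$ satisfies $\Phi(a-x)=\lambda$ for all flat $a\in\Gamma(\F_R)\setminus\{x\}$. The number of these $a$ tends to infinity with $Q$, so $x$ is flat as well. This proves (2).

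Finally, $\Gamma$ has $O(1)$ singular points, so some smooth point of $\Gamma(\F_R)$ is flat. Lemma~\ref{lem:parity} gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $\Gamma\in\mathcal G$, and let $a\in\F_q$ not be flat for $\Gamma$. The weights $w_j=|\Gamma(\F_R)\cap(a+C_j)|$ have sum $O(R)$, so $\|w\|_2^2=O(R^2/Q)$ by \eqref{eq:nonflat}. By \eqref{eq:hoeffding}, the inequality
\begin{equation}\label{eq:extend}
\sum_{x\in\Gamma(\F_R)}f_I(x-a)\le R/2
\end{equation}
fails with probability at most $2\exp(-cQ)$, where $c=c(r)>0$. There are $q^{O(1)}$ pairs $(\Gamma,a)$. So with probability $1-o(1)$, the set $I$ is typical and \eqref{eq:extend} holds for all of these pairs. Fix such an $I$.

Let $A$ be a maximum clique. By \eqref{eq:subfield}, $|A|\ge R$. Let $\Gamma$ be the curve given by Lemma~\ref{lem:extract} for $B=A$. We claim that
$$
|A\setminus\Gamma(\F_R)|<R/\log q.
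$$
If not, the same lemma applied to $A\setminus\Gamma(\F_R)$ gives a second curve $\Gamma'\ne\Gamma$. The two curves share $O(1)$ points. After deleting these from $A\cap\Gamma(\F_R)$ and $A\cap\Gamma'(\F_R)$, we obtain two sets that satisfy the hypotheses of Lemma~\ref{lem:two-curves}, by parts (1) and (3) of Lemma~\ref{lem:extract}. This is impossible because $A$ is a clique, and the claim follows.

By the Lang--Weil estimate, $|\Gamma(\F_R)|\le R+O(\sqrt R)$. So $A$ contains $(1+o(1))R$ points of $\Gamma(\F_R)$ and misses only $o(R)$ of them. An element $a\in A\setminus\Gamma(\F_R)$ would not be flat for $\Gamma$, and would make the sum in \eqref{eq:extend} equal to $(1+o(1))R$. Therefore $A\subset\Gamma(\F_R)$. Together with Lemma~\ref{lem:extract}(2), this proves part (1).

Suppose now that $r\equiv2\pmod4$, so that $h=4$. Choose distinct $b,b'\in A$, and put $a=b'-b\in D$ and $A'=a^{-1}(A-b)$. Then $0,1\in A'$, and $\Phi=1$ on the nonzero differences of $A'$. For $x\in A'$, the polynomial
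$$
(Y-x)(Y-x^{R^2})-(Y-x^R)(Y-x^{R^3})
$$
thus vanishes at $Y=0$ and at $Y=1$. Its degree is at most $1$, so it is the zero polynomial. Hence $x=x^R$ or $x=x^{R^3}$, and in both cases $x\in\F_R$. Since $|A'|\ge R$, we get $A=a\F_R+b$. Conversely, all such sets are cliques by \eqref{eq:subfield}.
\end{proof}

\subsection{The density result}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
Put $x=N^{1/4}$, and let $N$ be large. There is a prime $p$ with $0.9x<p\le x$, and the choice $q=p^4$, $2d=p+1$ contributes
$$
\binom{p+1}{(p+1)/2}\ge\frac{2^{0.9x}}{x+2}
$$
triples. At most $N^22^{0.6x}$ triples have $2d\le0.6x$, so these form a vanishing proportion.

In every remaining triple, $0.6x<2d\le Q+1\le N^{1/2r}+1$. This forces $r=2$. It also gives $Q+1<4d$, so that $2d=Q+1$. Since $Q>0.6x-1$, the result follows from Theorem~\ref{thm:structure}(2).
\end{proof}

\subsection{Cliques without a subfield structure}
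We end by showing that the description of maximum cliques in Theorem~\ref{thm:structure}(2) does not extend to $r=4$.

\begin{ex}\label{ex:exotic}
Let $p=3$, $r=4$, and $t\ge4$, so that $R=3^t$ and $q=R^8$. Let $V=\F_3^2$, and let $\gamma\in\operatorname{GL}(V)$ be a Singer cycle. Then $\gamma^4=-1$, and $\gamma$ permutes the four lines of $V$ cyclically. The linear map $\psi(u\otimes v)=\gamma v\otimes u$ on $V\otimes V$ satisfies $\psi^2=\gamma\otimes\gamma$ and $\psi^8=1$. By the normal basis theorem, $\F_q$ is a free module of rank $t\ge4$ over the semisimple algebra $\F_3[\operatorname{Gal}(\F_q/\F_R)]$. We may therefore embed $V\otimes V$ in $\F_q$ so that $\psi$ becomes $x\mapsto x^R$.

Fix a nonzero $u\in V$, let $H=u\otimes V$, and consider the additive polynomials
$$
L_j(Y)=\prod_{w\in\psi^jH}(Y-w)\qquad(0\le j\le7).
$$
We have $\psi^{2i}H=\gamma^iu\otimes V$ and $\psi^{2i+1}H=V\otimes\gamma^iu$. Each of these two families of four subspaces covers every nonzero pure tensor exactly once. Hence $L_0L_2L_4L_6=L_1L_3L_5L_7$. For $y\in\F_R$ we have $L_0(y)^{R^j}=L_j(y)$. Moreover, $L_0$ is injective on $\F_R$, because $H\cap\F_R\subset H\cap\psi^2H=\{0\}$. It follows that $\Phi(L_0(y))=1$ for all $y\in\F_R^*$.

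Thus $aL_0(\F_R)$ is a clique of size $R$ for every $I$ and every $a\in D$. If it were an $\F_R$-line, then $L_1/L_0=L_0^{R-1}$ would be constant on $\F_R^*$. Since $L_0$ and $L_1$ have degree $9<R-1$, this would give $\psi H=H$, which is false.
\end{ex}

We do not know whether the error term in Theorem~\ref{thm:structure}(1) is needed when $4\mid r$.

\end{document}
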